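\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}_n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\la}{\lambda}
\newcommand{\vn}{\varnothing}
\newcommand{\Kb}{\overline{K}}

\title{Strict wildness of blocks of type $A$ Hecke algebras\\ via characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Speyer showed that in quantum characteristic $e\geq3$, every block of a type $A$ Hecke algebra of weight at least $2$ is strictly wild, apart possibly from one Scopes class with $e=3$. We give a short proof. A semistable reduction argument shows that only the Gabriel quiver in characteristic $0$ is needed, and there it is enough to find a $4$-cycle or a vertex with four neighbours. We find these by hand from the Jantzen--Schaper formula.
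\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p\geq0$, and write $\HH$ for the Iwahori--Hecke algebra of $\mathfrak{S}_n$ over $\F$, with quantum characteristic $e\geq 3$. By work of Erdmann and Nakano~\cite{EN02}, the wild blocks of $\HH$ are those of weight at least $2$. Ariki, Lyle and Speyer~\cite{ALS23} showed that each of these blocks has infinitely many bricks, and Speyer went on to prove the following.

\begin{thm}[\cite{Sp24}]\label{thm:main}
Let $e\geq3$ and let $B$ be a block of $\HH$ of weight $w\geq2$. If $(e,w)=(3,2)$, assume that $B$ lies outside the Scopes class of the Rouquier block. Then, for every $p$, the block $B$ is strictly wild, and hence brick-wild.
\end{thm}

The proof in \cite{Sp24} extends the case analysis of \cite{ALS23}. In each case one looks for five or six partitions whose graded decomposition numbers have a prescribed form and survive the passage to characteristic $p$. This calls for the adjustment matrices of blocks of weights $2$ and $3$, for calculations in weight $4$, and for different choices of partitions when $p=2$ or $3$.

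The aim of this paper is to give a simpler proof, which rests on two observations. The first, and the main new ingredient, is Theorem~\ref{thm:reduction}: a suitable wild subquiver in characteristic $0$ forces strict wildness in characteristic $p$, \emph{whatever the adjustment matrix is}. The subquiver itself may disappear modulo $p$, so we reduce two of its stable representations instead. The second is that the quiver of a block is connected, so any extended Dynkin subquiver that misses a vertex can be enlarged to a wild one. What remains is a short calculation on the abacus. We need no decomposition numbers in positive characteristic, no enumeration of Scopes classes and no use of the LLT algorithm.

No result of \cite{ALS23} or \cite{Sp24} is assumed, but we do borrow ideas from them. These are the use of graded decomposition numbers equal to $v$ to find zigzag subquivers, the division into cases by the last three runners, and the treatment of large weights by a long first row. Several of the small configurations in Section~\ref{sec:small} also occur there.

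Section~\ref{sec:background} states the results that we quote, and Section~\ref{sec:reduction} carries out the reduction to characteristic $0$. Weights $2$ and $3$ are treated together in Section~\ref{sec:small}. Section~\ref{sec:large} deals with larger weights and completes the proof.

\section{Background}\label{sec:background}

Modules over algebras over fields are finite-dimensional left modules. A \emph{brick} is a module whose endomorphisms are all scalars.

\begin{defn}
A finite-dimensional $\F$-algebra $\Lambda$ is \emph{strictly wild} if there is a $\Lambda$-$\F\langle X,Y\rangle$-bimodule, free of finite rank over $\F\langle X,Y\rangle$, whose tensor functor $\F\langle X,Y\rangle\text{-mod}\to\Lambda\text{-mod}$ is fully faithful.
\end{defn}

Such a functor preserves indecomposability and reflects isomorphisms. Strictly wild algebras are brick-wild \cite[Remark~1]{CC15}, so we say no more about the latter property.

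\subsection{Blocks and the abacus}

We use the following standard facts; see \cite{Ma99,LLT96}. Over any field, the Hecke algebra with parameter $q$ is split and its simple modules are self-dual, so that $\Ext^1$ between simple modules is symmetric. The Specht modules $S^\la$ are defined over any base ring, compatibly with base change. The simple modules $D^\mu$ are labelled by $e$-regular partitions, and the decomposition matrix is unitriangular. A block $B(\rho,w)$ is determined by its core $\rho$ and weight $w$, and has as many simple modules as there are $(e-1)$-multipartitions of $w$. For $e\geq3$ and $w\geq2$, this number is $5$ if $(e,w)=(3,2)$ and is at least $9$ otherwise. The automorphism $\#$ of the Hecke algebra gives $B(\rho,w)\cong B(\rho',w)$, where $\rho'$ is the conjugate of $\rho$.

We display $\la$ by beads in positions $\la_i-i+s$ for $1\leq i\leq s$, where $s$ is large. The runners are the residue classes modulo $e$, and moving a bead one \emph{step} forward adds $e$ to its position. Given a core $\rho$, let $p_0<\dots<p_{e-1}$ be the positions of the last beads on the $e$ runners, and put
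\[
x=p_{e-1},\qquad y=p_{e-2},\qquad z=p_{e-3}.
\]
No difference $p_j-p_i$ with $i\neq j$ is divisible by $e$, and conjugating $\rho$ reverses the sequence of differences $p_{i+1}-p_i$. The blocks excluded from Theorem~\ref{thm:main} are those with $(e,w)=(3,2)$, $x-y>e$ and $y-z>e$.

\subsection{Graded decomposition numbers in characteristic $0$}

In this subsection the field has characteristic $0$. The Hecke algebra is graded, and $d_{\la\mu}(v)$ denotes the graded multiplicity of $D^\mu$ in $S^\la$. Whenever this symbol is used, $\mu$ is $e$-regular.

\begin{thm}[{\cite[Corollary~5.15]{BK09}, \cite[Theorem~2.17]{HM10}}]\label{thm:graded}
The $d_{\la\mu}(v)$ are the canonical basis coefficients of \cite{LLT96}. In particular $d_{\mu\mu}(v)=1$, and $d_{\la\mu}(v)\in v\mathbb{N}[v]$ for $\la\neq\mu$. The graded Cartan numbers are $\sum_\nu d_{\nu\la}(v)d_{\nu\mu}(v)$.
\end{thm}

\begin{thm}[{\cite[Theorem~1]{CMT02}}]\label{thm:row}
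If $\la_1=\mu_1$, then deleting the first row from both partitions does not change $d_{\la\mu}(v)$.
\end{thm}

For $\nu\rhd\la$, let $J_{\la\nu}=\sum(-1)^{\operatorname{leg}(g)+\operatorname{leg}(g')+1}$. The sum is over pairs of rim hooks $g$ of $\la$ and $g'$ of $\nu$, of length divisible by $e$, with $\la\setminus g=\nu\setminus g'$. The next result is Ryom-Hansen's form of the Jantzen--Schaper formula; the prime denotes the derivative.

\begin{thm}[{\cite[Theorem~1]{RH03}; see also \cite[Theorem~2.16]{Lo19}}]\label{thm:JS}
We have
\[
d'_{\la\mu}(1)=\sum_{\nu\rhd\la}J_{\la\nu}\,d_{\nu\mu}(1).
\]
\end{thm}

Let us read off $J_{\la\nu}$ from the abacus. The sum defining it is empty unless $\nu$ arises from $\la$ by replacing two beads $b>c$ with beads in vacant positions $b+h$ and $c-h$, where $h>0$. Let $l$ be the number of beads lying strictly between $c-h$ and $c$ or strictly between $b$ and $b+h$. There are exactly two pairs of rim hooks with $\la\setminus g=\nu\setminus g'$. They have lengths $h$ and $b-c+h$, and their sums of leg lengths are congruent modulo $2$ to $l$ and $l+1$ respectively. If $b$ and $c$ share a runner, their total contribution is zero.

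So $J_{\la\nu}\neq0$ exactly when $\nu$ is obtained from $\la$ by moving one bead some steps forward, and a bead on another runner equally many steps back, so that the two new positions enclose the two old ones. We call this a \emph{move}, and write $\la\to\nu$. In this case
\begin{equation}\label{eq:sign}
J_{\la\nu}=\begin{cases}(-1)^l&\text{if $b+h$ is on the runner of $c$,}\\ (-1)^{l+1}&\text{if $b+h$ is on the runner of $b$.}\end{cases}
\end{equation}
A move stays in the block, goes up in the dominance order, and increases the sum of the squares of the bead positions.

\begin{lem}\label{lem:cover}
If $\la\neq\mu$ and $d_{\la\mu}(v)\neq0$, then there is a chain of moves from $\la$ to $\mu$. If $\la\to\mu$ and there is no longer chain from $\la$ to $\mu$, then $d_{\la\mu}(v)=v$.
\end{lem}

\begin{proof}
In the first statement $d'_{\la\mu}(1)>0$ by Theorem~\ref{thm:graded}. So Theorem~\ref{thm:JS} gives a move $\la\to\nu$ with $d_{\nu\mu}(v)\neq0$, and we continue from $\nu$. In the second statement it follows that $d'_{\la\mu}(1)=J_{\la\mu}=\pm1$, and the only such element of $v\mathbb{N}[v]$ is $v$.
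\end{proof}

\begin{defn}
The graph $\Gamma(\rho,w)$ has as vertices the $e$-regular partitions with core $\rho$ and weight $w$. Two vertices $\la$, $\mu$ are joined if $d_{\la\mu}(v)=v$ or $d_{\mu\la}(v)=v$. A \emph{square} is a subgraph of type $A_3^{(1)}$, that is, a $4$-cycle. A \emph{star} is a subgraph of type $D_4^{(1)}$, that is, a vertex joined to four others. Subgraphs need not be induced.
\end{defn}

\begin{lem}\label{lem:ext}
If $\la$ and $\mu$ are joined in $\Gamma(\rho,w)$, then $\Ext^1(D^\la,D^\mu)\neq0$ in characteristic $0$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:graded}, the graded Cartan numbers lie in $\delta_{\la\mu}+v\mathbb{N}[v]$. Hence the basic algebra of the block is non-negatively graded, and its radical is the part of positive degree. No nonzero element of degree $1$ lies in the square of the radical. If $\la$ and $\mu$ are joined, then $v$ occurs in their graded Cartan number, and so there is an arrow between them.
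\end{proof}

\subsection{Stability}

Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field, and let $\theta$ be a linear form on its Grothendieck group. Following King~\cite{Ki94}, a module $M\neq0$ with $\theta(M)=0$ is \emph{semistable} if $\theta(N)\leq0$ for all submodules $0\neq N\subsetneq M$, and \emph{stable} if all these inequalities are strict. The stable modules are the simple objects in the abelian category of semistable modules. So they are bricks, and there are no nonzero maps between non-isomorphic ones.

The following is the module-theoretic form of the description of semistability by determinantal semi-invariants \cite{Ki94,DW00}. It holds in every characteristic.

\begin{thm}[{\cite[Theorem~1.5]{AI24}}]\label{thm:det}
Let $P$ and $P'$ be projective $\Lambda$-modules, and let
\begin{equation}\label{eq:theta}
\theta=\dim\Hom(P,-)-\dim\Hom(P',-).
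\end{equation}
A module $M\neq0$ is $\theta$-semistable if and only if, for some $m\geq1$, there is a homomorphism $\varphi\colon (P')^{m}\to P^{m}$ for which $\Hom(\varphi,M)$ is bijective.
\end{thm}

(One usually takes $P$ and $P'$ without common summands. On a common summand we may let $\varphi$ be the identity.)

\section{Reduction theorem}\label{sec:reduction}

We detect strict wildness by a well-known case of Ringel's simplification~\cite{Ri76}.

\begin{lem}\label{lem:bricks}
Let $Z_1$, $Z_2$ be bricks over a finite-dimensional $\F$-algebra $\Lambda$, with no nonzero maps between them in either direction. If $\dim\Ext^1(Z_1,Z_2)\geq3$, then $\Lambda$ is strictly wild.
\end{lem}

\begin{proof}
Choose cocycles $c_0,c_1,c_2\colon\Lambda\to\Hom_\F(Z_1,Z_2)$ with linearly independent classes. For an $\F\langle X,Y\rangle$-module $N$, let $E(N)$ be the extension of $Z_1\otimes N$ by $Z_2\otimes N$ with cocycle $c_0\otimes1+c_1\otimes X+c_2\otimes Y$. The functor $E$ is faithful, and is given by the bimodule $E(\F\langle X,Y\rangle)$, which is free of finite rank on the right.

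A homomorphism $u\colon E(N)\to E(N')$ sends $Z_2\otimes N$ into $Z_2\otimes N'$. It acts there as $1\otimes f$, and on the quotients as $1\otimes g$, for some linear maps $f,g\colon N\to N'$. Comparing extension classes in $\Ext^1(Z_1,Z_2)\otimes\Hom_\F(N,N')$ gives $f=g$, $fX=Xg$ and $fY=Yg$. Now $u-E(f)$ factors through a map $Z_1\otimes N\to Z_2\otimes N'$, and so is zero. Thus $E$ is full.
\end{proof}

Let $R$ be a complete discrete valuation ring with uniformiser $\pi$, residue field $\F$ and fraction field $K$. Let $A$ be an $R$-algebra that is free of finite rank, with fibres $A_K$ and $A_\F$. A \emph{lattice} in an $A_K$-module $M$ is a finitely generated $A$-submodule $L$ that spans $M$ over $K$. We write $\bar L=L/\pi L$. The \emph{decomposition map} between Grothendieck groups sends $[M]$ to $[\bar L]$.

If $P$ is a finitely generated projective $A$-module, then $\Hom_A(P,L)$ is a free $R$-module with fibres $\Hom_A(P,M)$ and $\Hom_A(P,\bar L)$. So for two such modules $P$ and $P'$, formula \eqref{eq:theta} defines a form $\theta$ for both fibres of $A$, and $\theta(M)=\theta(\bar L)$. The next lemma is an analogue of Langton's semistable reduction theorem~\cite{La75}.

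\begin{lem}\label{lem:langton}
Let $M\neq0$ be an $A_K$-module, and suppose that $\Hom_A(\varphi,M)$ is bijective for some $\varphi\colon(P')^m\to P^m$ with $m\geq1$. Then $M$ has a lattice $L$ such that $\bar L$ is $\theta$-semistable.
\end{lem}

\begin{proof}
For each lattice $L$, the map $\Hom_A(\varphi,L)$ is injective and its cokernel has finite length $\gamma(L)$. Choose $L$ with $\gamma(L)$ minimal. Any quotient $N$ of $\bar L$ has the form $L/L'$ for a lattice $L'$, and the snake lemma gives
\[
0\leq\gamma(L')-\gamma(L)=\dim\ker\Hom_A(\varphi,N)-\dim\operatorname{coker}\Hom_A(\varphi,N)=m\,\theta(N).
\]
Since $\theta(\bar L)=\theta(M)=0$, this says that $\bar L$ is semistable.
\end{proof}

\begin{thm}\label{thm:reduction}
Suppose that $A_K$ is split and that the decomposition map is bijective. Suppose that the Gabriel quiver of $A_K$ has a subquiver $Q$, each of whose vertices is a sink or a source in $Q$, which consists of an extended Dynkin quiver $Q'$, one more vertex $\omega$, and one more arrow $\omega\to i$. Then $A_\F$ is strictly wild.
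\end{thm}

\begin{proof}
Let $\Kb$ be an algebraic closure of $K$. Replacing $K$ by a finite extension, and $R$ by its integral closure there, affects neither the hypotheses nor $A_\F$. So we may assume that any finitely many modules and maps over $\Kb$ are defined over $K$. We identify the Grothendieck groups of $A_{\Kb}$, $A_K$ and $A_\F$, and call this group $G$.

\medskip\noindent\emph{Step 1: a family of modules with many extensions.}
As $Q$ has no path of length $2$, the path algebra $\Kb Q$ is a quotient of the basic algebra of $A_{\Kb}$. So we may regard the representations of $Q$ as a full subcategory of $A_{\Kb}$-mod, closed under submodules and quotients. Let $\langle-,-\rangle=\dim\Hom-\dim\Ext^1_{\Kb Q}$ be the Euler form of $Q$, let $\epsilon_j$ be the class of the simple module at $j$, and let $\delta$ be the null root of $Q'$.

Since $i$ is a sink, $\epsilon_i+4\delta$ is a positive real root of $Q'$ with defect $\langle\delta,\epsilon_i+4\delta\rangle=-\delta_i<0$. It is therefore the dimension vector of an indecomposable preprojective representation $U$ of $Q'$, which is a brick with $\Ext^1_{\Kb Q'}(U,U)=0$; see \cite{DR76}. Note that $\dim U_i\geq5$.

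For $\xi\in U_i$, extend $U$ to a representation $M_\xi$ of $Q$ by placing $\Kb$ at $\omega$ and letting the new arrow send $1$ to $\xi$. All the $M_\xi$ have class $\alpha=[U]+\epsilon_\omega$, and $\langle\alpha,\alpha\rangle=2-\dim U_i\leq-3$. Since $\Ext^1$ over a quotient algebra embeds in $\Ext^1$ over the algebra,
\begin{equation}\label{eq:three}
\dim\Ext^1_{A_{\Kb}}(M_\xi,M_\eta)\geq3\qquad\text{for all }\xi,\eta\in U_i.
\end{equation}

\noindent\emph{Step 2: there is a linear form $\theta\colon G\to\mathbb{Z}$ such that}
\begin{enumerate}
\item[(a)] \emph{$M_\xi$ is semistable if and only if $\xi\neq0$, and}
\item[(b)] \emph{every semistable $A_\F$-module of class $\alpha$ is stable.}
\end{enumerate}
Let $\theta_0$ be Schofield's form $\langle U,-\rangle-\langle-,U\rangle$ \cite{Sc92} on the vertices of $Q'$, extended by zero on all other simple $A_{\Kb}$-modules. Then $\theta_0(U)=\theta_0(\alpha)=0$. Let $0\neq W\subsetneq U$ be a subrepresentation. We have $\Hom(U,W)=0$ because $U$ is a brick, and $\Ext^1_{\Kb Q'}(W,U)=0$ because it is a quotient of $\Ext^1_{\Kb Q'}(U,U)$. So $\langle U,W\rangle\leq0<\langle W,U\rangle$, and $\theta_0(W)<0$.

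If $\xi\neq0$, then every nonzero proper submodule of $M_\xi$ other than $U$ meets $U$ in such a $W$, so $\theta_0$ is negative on it. These submodules have only finitely many classes. Adding to $\theta_0$ a small positive multiple of a form with values $-1$ on $U$ and $1$ on $\epsilon_\omega$ therefore gives a form for which all $M_\xi$ with $\xi\neq0$ are stable. Thus the rational forms with this property make up a non-empty open subset of the hyperplane $\theta(\alpha)=0$.

The class $\alpha$ is indivisible in $G$, because its coordinate at $\omega$ is $1$. Hence no nonzero $A_\F$-module of dimension less than that of the $A_{\Kb}$-module $M_\xi$ has its class in $\mathbb{Q}\alpha$. Such modules have only finitely many classes, so we can choose $\theta$ in our open set to be nonzero on all of them, and scale it to be integral. This gives (b). It also gives (a), since $M_0$ has a submodule of class $\epsilon_\omega$, and $\theta(\epsilon_\omega)=-\theta(U)>0$.

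\medskip\noindent\emph{Step 3: two different stable reductions.}
Every integral form on $G$ is given by \eqref{eq:theta} for some projective $A_\F$-modules. As $R$ is complete, these lift to projective $A$-modules $P$ and $P'$. For $\xi\neq0$, Theorem~\ref{thm:det} gives a map $\varphi$ over $\Kb$ with $\Hom(\varphi,M_\xi)$ bijective. After enlarging $K$ and multiplying by a power of $\pi$, it is defined over $R$. By Lemma~\ref{lem:langton} and (b), $M_\xi$ then has a lattice $L_\xi$ whose reduction is stable.

Fix one $\xi\neq0$. Apply Theorem~\ref{thm:det} to $\bar L_\xi$, and lift the resulting map to $\psi\colon(P')^m\to P^m$, so that $\Hom(\psi,\bar L_\xi)$ is bijective. Over the basic algebra of $A_{\Kb}$, the map $\psi$ is a matrix of linear combinations of paths. Evaluating these in $M_\eta$ shows that $\Hom(\psi,M_\eta)$ is a square matrix whose entries are polynomials in $\eta\in U_i$. Its determinant vanishes at $\eta=0$, by (a) and Theorem~\ref{thm:det}. As $\dim U_i\geq2$ and $\Kb$ is algebraically closed, it also vanishes at some $\eta\neq0$.

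For this $\eta$, the map $\Hom(\psi,\bar L_\eta)$ is not bijective. Otherwise $\Hom(\psi,L_\eta)$ would be bijective by Nakayama's lemma, and so would $\Hom(\psi,M_\eta)$. Hence the stable modules $\bar L_\xi$ and $\bar L_\eta$ are not isomorphic.

\medskip\noindent\emph{Step 4: conclusion.}
Resolve $L_\xi$ by free $A$-modules of finite rank, and apply $\Hom_A(-,L_\eta)$. The resolution splits over $R$, so we obtain a complex of free $R$-modules of finite rank whose two fibres compute $\Ext^*(M_\xi,M_\eta)$ and $\Ext^*(\bar L_\xi,\bar L_\eta)$. The rank of a matrix cannot rise on reduction modulo $\pi$, so \eqref{eq:three} gives $\dim\Ext^1_{A_\F}(\bar L_\xi,\bar L_\eta)\geq3$. Now Lemma~\ref{lem:bricks} applies.
\end{proof}

\begin{cor}\label{cor:criterion}
If $\Gamma(\rho,w)$ contains a square or a star that does not use all its vertices, then $B(\rho,w)$ is strictly wild in every characteristic.
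\end{cor}

\begin{proof}
We first choose $R$ of characteristic $0$, containing a primitive $e$th root of unity $\zeta$ that reduces to $q$. If $p=0$, take $R=\F[[\pi]]$. If $p>0$, adjoin the $e$th roots of unity to the fraction field of the Witt vectors of $\F$, and take the valuation ring. Either $q$ has order $e$, or $q=1$ and $e=p$. In both cases $q$ is a root of the $e$th cyclotomic polynomial, so $\zeta$ exists.

The idempotent of $B(\rho,w)$ lifts to a central idempotent of the Hecke algebra over $R$ with parameter $\zeta$. Let $A$ be the summand that it defines. Then $A_\F=B(\rho,w)$, and reduction of Specht modules shows that $A_K$ is the block over $K$ with the same core and weight. By unitriangularity, the classes $[S^\la]$ with $\la$ an $e$-regular partition in the block form a basis of each Grothendieck group. So the decomposition map is bijective.

The Gabriel quiver of the block $A_K$ is connected and symmetric, and contains the given square or star by Lemma~\ref{lem:ext}. Hence there is an arrow $\omega\to i$ from some vertex outside this subgraph to some vertex inside it. The subgraph is bipartite, so we may orient it with every vertex a sink or a source and with $i$ a sink. Theorem~\ref{thm:reduction} now gives the result.
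\end{proof}

From here on the characteristic plays no role.

\section{Weight 2 and weight 3 blocks}\label{sec:small}

In this section we prove the following.

\begin{prop}\label{prop:small}
Let $e\geq3$ and let $\rho$ be an $e$-core.
\begin{enumerate}
\item[(i)] If $x-y<e$, then $\Gamma(\rho,2)$ contains a square.
\item[(ii)] If $x-y>e$, and either $y-z>e$ or $e\geq4$, then $\Gamma(\rho,2)$ contains a star.
\item[(iii)] $\Gamma(\rho,3)$ contains a square.
\end{enumerate}
\end{prop}

Let $w\in\{2,3\}$. Write $\Pi_k$ for the set of partitions in $B(\rho,w)$ that agree with $\rho$ below row $k$. These are the ones obtained by moving only the last $k$ beads of $\rho$ along their runners.

\begin{lem}\label{lem:Pi}
The set $\Pi_k$ is closed under moves. A partition obtained from $\rho$ by moving only beads that start after position $p_0$ is $e$-regular.
\end{lem}

\begin{proof}
Suppose $\la\in\Pi_k$ and $\la\to\nu$. Then $\nu$ dominates $\la$, so it has at most as many nodes below row $k$ as $\rho$ does. It also contains $\rho$, so $\nu\in\Pi_k$.

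An $e$-singular partition has a gap followed by $e$ consecutive beads, one on each runner. This is impossible in the second statement, since every gap comes after $p_0$, and $p_0$ is still the last bead on its runner.
\end{proof}

\subsection{$x-y>(w-1)e$}

Let $k$ be the number of beads of $\rho$ after position $z$. They all lie on the runners of $x$ and $y$. So we may write an element of $\Pi_k$ as $(\sigma\mid\tau)$, where $\sigma$ and $\tau$ are the components of its $e$-quotient on these two runners, in this order. All elements of $\Pi_k$ are $e$-regular by Lemma~\ref{lem:Pi}.

\begin{lem}\label{lem:node}
Two elements of $\Pi_k$ are joined in $\Gamma(\rho,w)$ if one is obtained from the other by removing a node from $\tau$ and adding a node to $\sigma$.
\end{lem}

\begin{proof}
In $(\sigma\mid\tau)$, the gaps on the runner of $x$ are in positions at least $x-(|\sigma|-1)e$, and the beads on the runner of $y$ are in positions at most $y+|\tau|e$. As $|\sigma|+|\tau|=w$, all these gaps come after all these beads. The result of a move in $\Pi_k$ has a bead $b+h$ that comes after the gaps $b$ and $c$, one of which is on the runner of $x$. Hence $b+h$ is on the runner of $x$, and every move increases $|\sigma|$.

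The two partitions in the statement differ by two pairs of bead positions with the same sum. One pair encloses the other, so the partitions are related by a move. Their values of $|\sigma|$ differ by $1$, so there is no longer chain between them, and Lemma~\ref{lem:cover} applies.
\end{proof}

If $w=3$, the lemma gives the square
\[
(2,1\mid\vn),\qquad(2\mid1),\qquad(1\mid2),\qquad(1^2\mid1).
\]

If $w=2$, it shows that $\mu=(1\mid1)$ is joined to $(2\mid\vn)$, $(1^2\mid\vn)$ and $(\vn\mid2)$. When $y-z>e$, the partition $(\vn\mid1^2)$ also lies in $\Pi_k$ and is a fourth neighbour.

When $e\geq4$, we find a fourth neighbour as follows. The partitions in the block with the same first row as $\mu$ are the partitions $\la_u$ obtained from $\rho$ by moving $x$ one step, and then moving a bead $u\in\{x-e,p_{e-2},\dots,p_0\}$ one step. We have $\mu=\la_y$. The partition $\la_z$ is $e$-regular because $z>p_0$, and replacing its beads $y$ and $z+e$ by $y+e$ and $z$ is a move $\la_z\to\la_y$. By dominance, any partition in a chain between the two has the same first row, and so is some $\la_u$. The sum of the squares of the bead positions of $\la_u$ increases with $u$, and no admissible $u$ lies strictly between $z$ and $y$, since $x-e>y$. So $\la_z$ is joined to $\mu$ by Lemma~\ref{lem:cover}.

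\subsection{$x-y<(w-1)e$}

Here $x-y<2e$, so the last three beads of $\rho$ occupy $r=2$ or $r=3$ runners. Starting at the first of these three beads, label the positions on these $r$ runners $0,1,2,\dots$ in increasing order. Two labels lie on the same runner exactly when they are congruent modulo $r$, and a step adds $r$ to a label.

We write an element of $\Pi_3$ as the decreasing triple of labels of its last three beads. Thus $\Pi_3$ consists of the triples that have the same residues modulo $r$ as the triple of $\rho$, and whose sum is larger by $rw$. All other beads come before label $0$. Moves and their signs \eqref{eq:sign} depend only on runners, steps and the order of positions, so they can be computed from the labels, with $r$ in place of $e$. In particular, moves increase the sum of the squares of the labels.

The table lists all the possibilities, with a square for each, written in cyclic order.
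\[
\begin{array}{lllllll}
\toprule
&\text{condition}&\text{last beads of }\rho&\text{labels}&r&w&\text{square}\\
\midrule
\text{(A)}&x-z<e&x,\ y,\ z&210&3&2&531,\ 540,\ 720,\ 621\\
\text{(A$'$)}&x-z<e&x,\ y,\ z&210&3&3&642,\ 651,\ 831,\ 732\\
\text{(B)}&x-y<e<x-z&x,\ y,\ x-e&210&2&3&432,\ 540,\ 630,\ 621\\
\text{(C)}&x-y<e<x-z&x,\ y,\ x-e&210&2&2&421,\ 430,\ 520,\ 610\\
\text{(C$'$)}&e<x-y<2e&x,\ x-e,\ y&310&2&3&532,\ 541,\ 631,\ 721\\
\bottomrule
\end{array}
\]
These partitions are $e$-regular. This follows from Lemma~\ref{lem:Pi} unless $r=e=3$. In that case $\rho=\vn$, and an element of $\Pi_3$ is $3$-singular only if its labels are consecutive, which does not happen in (A) or (A$'$). It remains to check the edges.

\medskip\noindent\emph{Rows (A) and (B).} Ordered by their sums of squares, the triples with sum $9$ are
\[
432<531<\{540,\,621\}<630<720<810,
\]
where the two in braces tie. The triple $630$ is not in $\Pi_3$ in row (A), and $531$ is not in $\Pi_3$ in row (B). In row (A) we have moves from $531$ to each of $540$ and $621$, and from each of these to $720$. In row (B) we have moves from $432$ to each of $540$ and $621$, and from each of these to $630$. There is no room for a longer chain in any of these cases, so Lemma~\ref{lem:cover} gives both squares.

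\medskip\noindent\emph{Row (C).} The four triples listed are the only ones with sum $7$. The moves between them, with their coefficients \eqref{eq:sign}, are
\[
421\xrightarrow{+1}430\xrightarrow{+1}520\xrightarrow{+1}610,\qquad 421\xrightarrow{+1}520,\qquad 430\xrightarrow{-1}610.
\]
The first three are edges by Lemma~\ref{lem:cover}. Take $\mu=610$ in Theorem~\ref{thm:JS}. We get $d'_{430,\mu}(1)=1-1=0$, so $d_{430,\mu}(v)=0$. Then $d'_{421,\mu}(1)=0+1=1$, so $d_{421,\mu}(v)=v$. This is the fourth edge.

\medskip\noindent\emph{Rows (A$'$) and (C$'$).} These squares come from those in (A) and (C) by adding $1$ to every label, which preserves moves and their signs. A move never increases the smallest label, so no triple containing $0$ lies on a chain ending at a vertex of the square. By Lemma~\ref{lem:cover} such triples contribute nothing, and the calculations are the same as before.

\medskip
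This completes the proof of Proposition~\ref{prop:small}.

\section{Blocks of weight at least 4}\label{sec:large}

Parts (i) and (ii) of Proposition~\ref{prop:small} together cover the cores that satisfy
\begin{equation}\tag{$*$}\label{eq:star}
e\geq4\qquad\text{or}\qquad x-y<e\qquad\text{or}\qquad y-z>e.
\end{equation}
We reach larger weights by attaching a long first row, following \cite[Section~6]{ALS23}.

\begin{prop}\label{prop:large}
If $e\geq3$, $w\geq4$ and $\rho$ satisfies \eqref{eq:star}, then $\Gamma(\rho,w)$ contains a square or a star.
\end{prop}

\begin{proof}
Let $\bar\rho$ be the core obtained by deleting the bead $x$ from $\rho$. The last beads on its runners are $x-e,p_{e-2},\dots,p_0$. We claim that $\bar\rho$ satisfies \eqref{eq:star}, and may assume that $e=3$. If $x-y<e$, then the last bead of $\bar\rho$ is $y$, and $y-e<x-e<y$, so $\bar\rho$ satisfies the second condition. Otherwise $x-e>y>z$ and $y-z>e$, so it satisfies the third. By Proposition~\ref{prop:small}, $\Gamma(\bar\rho,2)$ contains a square or a star.

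Given a vertex $\bar\la$ of $\Gamma(\bar\rho,2)$, add a bead in position $x+(w-2)e$. As $w\geq4$, this comes after all the beads of $\bar\la$. We obtain the partition $\la=(a,\bar\la_1,\bar\la_2,\dots)$ with $a=\rho_1+(w-2)e$, and it has core $\rho$ and weight $w$. Since $\bar\la$ arises from $\bar\rho$ by adding $2e$ nodes, we have $\bar\la_1+\bar\la_2\leq2\rho_1+2e<2a$. So at most two parts of $\la$ equal $a$, and $\la$ is $e$-regular. By Theorem~\ref{thm:row}, the map $\bar\la\mapsto\la$ embeds $\Gamma(\bar\rho,2)$ in $\Gamma(\rho,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B=B(\rho,w)$. If $\rho$ fails \eqref{eq:star}, then $e=3$ and $y-z<e$, so $\rho'$ satisfies the second condition in \eqref{eq:star}. Conjugation preserves both the isomorphism class of $B$ and the hypothesis of the theorem, so we may assume that \eqref{eq:star} holds. By Propositions~\ref{prop:small} and~\ref{prop:large}, $\Gamma(\rho,w)$ contains a square or a star.

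If $(e,w)\neq(3,2)$, then $\Gamma(\rho,w)$ has at least nine vertices, and Corollary~\ref{cor:criterion} applies. If $(e,w)=(3,2)$, then $x-y$ and $y-z$ are not both greater than $e$, so \eqref{eq:star} forces $x-y<e$. Proposition~\ref{prop:small}(i) then gives a square in a graph with five vertices, and Corollary~\ref{cor:criterion} applies again.
\end{proof}

\begin{rem}
For the excluded Rouquier block, Proposition~\ref{prop:small}(ii) still gives a star, but the star uses all five vertices. This is the only point at which the argument fails, and we make no claim about that block.
\end{rem}

\end{document}
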